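\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\qs}{\mathrm{qs}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LR}{\mathfrak L_{\mathcal R}}
\newcommand{\Lat}{\mathfrak L_{\mathrm{at}}}
\newcommand{\Lp}{\mathfrak L_{\mathrm p}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
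\newcommand{\E}{\mathbb E}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title{The Quasi-Stationary State of an Optically Pumped Impurity:\\
Optimal Bounds without Integrable Decay of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$--level atom is coupled with strength $\lambda$ to a thermal Fermi gas and with strength $\eta$ to a monochromatic pump. Bru, de Siqueira Pedra and Westrich characterized its large--time populations by a balance condition, for analytic form factors and $|\eta|\le C\lambda^2$. We assume only that the spectral density of the reservoir is H\"older continuous with some exponent $\gamma\in(0,1)$, so that its correlations need not be integrable, and we impose no relation between $\eta$ and $\lambda$. If the atomic transitions are irreducible and aperiodic, the master equation describes the whole microscopic density matrix at all times up to an error $O((\lambda^2+|\eta|)^\gamma)$. At small couplings the atom converges to a unique periodic state, whose populations are given by the balance condition with the same accuracy. This order is optimal for every $\gamma$. For correlations with a finite first moment, which includes the analytic case, the error is $O(\lambda^2+|\eta|)$ and aperiodicity is not needed. The proof rests on a Lee--Yang type lemma for Grassmann integrals that involves only the operator norm of the covariance.
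\end{abstract}

\section{Introduction}

An impurity in a crystal exchanges energy with the surrounding electrons and can be driven by a light source tuned to one of its transitions. The competition between these two mechanisms produces the inversion of population on which lasers rely. A microscopic model for it, made of an $N$--level atom, a free Fermi gas and a time--periodic classical field, was introduced by Bru, de Siqueira Pedra and Westrich \cite{BPW}. We ask how accurately the effective theory of that paper describes the true dynamics, and how little regularity it needs.

Let $\lambda$ and $\eta$ be the couplings to the reservoir and to the pump. The main result of \cite[Theorems 4.6--4.7]{BPW} concerns an effective master equation. If $|\eta|\le C\lambda^2$ and the initial state is block--diagonal, then at large times the populations lie within $O(|\lambda|^{2-\varepsilon})$ of the unique solution of a balance condition. The link with the microscopic dynamics is \cite[Theorem 3.3]{BPW}, whose proof is the subject of \cite{BP}. It is stated with an error $O(|\lambda|)$ on populations, for form factors that are analytic in a strip.

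Related questions have a long history, starting with the weak coupling limit of Davies \cite{Davies} and the proofs of return to equilibrium in \cite{JP,BFS}. For an undriven system in a Bose field, Merkli obtained a time--uniform error $O(\lambda^2)$ under analyticity \cite{M1}, and $O(|\lambda|^{1/4})$ for correlations decaying like $t^{-4}$ \cite{M2}. For Gaussian reservoirs whose correlations have a finite first moment, the defect in the Redfield equation is $O(\lambda^4)$ \cite{NR,AN}. Pei and Chen \cite{PC} combine such a bound with a mixing hypothesis to get a time--uniform error $O(\lambda^2)$ for a nonsecular equation. Approximations of one master equation by another are estimated in \cite{BFGY,IM}, and convergence to a periodic state under analyticity is proven in \cite{ASF}. The weakest decay hypothesis known to us is that of De Roeck and Kupiainen \cite{DK}. For an undriven system in a Bose field with \emph{integrable} correlations, they prove convergence to a state that is $o(1)$--close to the Markovian one.

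We go below the threshold of integrability. Put $\delta=\lambda^2+|\eta|$. If the spectral density is H\"older continuous with an arbitrarily small exponent $\gamma$, we obtain an error $O(\delta^\gamma)$ for all times, all initial atomic states and all ratios $\eta/\lambda^2$ (Theorem \ref{thm:valid}). We also obtain convergence to a unique periodic state (Theorem \ref{thm:qs}). The order $\delta^\gamma$ is attained, even by the limiting populations (Theorem \ref{thm:opt}). To our knowledge, the convergence and the time--uniform approximation are new in this class even for $\eta=0$. In the setting of \cite{BPW}, both errors quoted above become $O(\lambda^2)$.

Expansions that bound each contraction by its absolute value require integrable correlations. We cut time into blocks of length $O(\lambda^{-2})$ and show that the correlations between different blocks are small in \emph{operator norm}. For fermions this excludes zeros of a suitable generating function, uniformly in the number of blocks, and complex analysis does the rest. Time blocks of this kind appear in \cite{DK}. The removal of variables one site at a time is inspired by the contractions of Asano and Ruelle \cite{Asano,Ruelle}, recently applied to interacting fermions in \cite{RMZT}. Other borrowed ideas are credited where they are used.

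Two limitations should be noted. We treat the linear coupling of \cite{BPW}, not the polynomial couplings of \cite{BP}. Also, the aperiodicity condition (Assumption \ref{as:aper}), which holds in the four--level example of \cite{BPW}, is not removed in every case. Without it we prove the optimal bound uniformly in time for $\gamma>1/2$ but only in time average for $\gamma\le1/2$, and we prove convergence only under a first moment condition.

Section \ref{sec:model} describes the model, and Section \ref{sec:main} contains the master equation and the results. Section \ref{sec:eff} treats the effective dynamics. Section \ref{sec:weak} compares it with the microscopic one by means of Plancherel's theorem, and Section \ref{sec:LY} controls the memory at long range. Optimality is proven in Section \ref{sec:opt}. Two technical proofs are postponed to Section \ref{sec:app}.

\begin{notation}[Constants and norms]
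The letters $C,c$ denote positive constants that may change from line to line. They may depend on the atom and the reservoir, but not on $\lambda$, $\eta$, time or the initial state. States and maps on states are measured in trace norm, observables in operator norm. Fourier transforms are $\hat v(x)=\int\e^{ixr}v(r)\dd r$.
\end{notation}

\section{The reservoir--atom--pump model}\label{sec:model}

\subsection{The thermal reservoir}

Let $h_1$ be the multiplication by a dispersion relation $\mathbf E(p)$ on $L^2(\mathbb R^3)$. Let $\omega_{\mathcal R}$ be the quasi--free state on the CAR algebra with symbol $(1+\e^{\beta h_1})^{-1}$, where $0<\beta<\infty$. Given $f_1,\dots,f_m\in L^2(\mathbb R^3)$, put $\Phi_\ell(t)=\Phi(\e^{ith_1}f_\ell)$ with $\Phi(f)=(a^+(f)+a(f))/\sqrt2$. We suppose that
\[
K_{\ell\ell'}(t-s):=\omega_{\mathcal R}\big(\Phi_\ell(t)\Phi_{\ell'}(s)\big)=\int\e^{-ix(t-s)}J_{\ell\ell'}(x)\,\dd x
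\]
for an integrable function $J$, the \emph{spectral density}. The matrices $J(x)$ are positive, and $J(-x)=\e^{-\beta x}\overline{J(x)}$.

\begin{assumption}[Regularity]\label{as:reg}
At least one of the following holds.

$(\mathrm H_\gamma)$ For some $\gamma\in(0,1)$, $\|J(x)-J(y)\|\le C|x-y|^\gamma$ for all $x,y\in\mathbb R$.

$(\mathrm I)$ $\int_0^\infty\|K(s)\|\dd s<\infty$.

\noindent We write $(\mathrm I_1)$ for the stronger condition $\int_0^\infty s\|K(s)\|\dd s<\infty$.
\end{assumption}

For $\mathbf E(p)=|p|$ and $f_\ell(p)=\mathrm f_\ell(|p|)$ one has $J_{\ell\ell}(x)=2\pi x^2|\mathrm f_\ell(|x|)|^2/(1+\e^{-\beta x})$. The analyticity condition of \cite{BPW} makes $K$ decay exponentially, and so implies $(\mathrm I_1)$. In the numerical example of \cite{BPW}, however, $J$ has a corner at $0$, and $(\mathrm I)$ holds while $(\mathrm I_1)$ fails. Condition $(\mathrm H_\gamma)$ does not imply $(\mathrm I)$.

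Let $\Gamma$ be the Fourier transform of $K\mathbf 1_{[0,\infty)}$, that is,
\[
\Gamma(x)=\pi J(x)+i\,\mathrm{p.v.}\!\int\frac{J(y)}{x-y}\dd y .
\]
It is bounded and continuous in both cases. Under $(\mathrm H_\gamma)$ it is square integrable and, by the Plemelj--Privalov theorem, uniformly H\"older continuous with exponent $\gamma$. Fix a smooth even function $\chi$ with $\chi(0)=1$ and support in $[-1,1]$. Multiplication by $\chi(\cdot/\tau)$ acts on Fourier transforms as a mollification at scale $1/\tau$. Therefore $(\mathrm H_\gamma)$ gives
\begin{equation}\label{tail}
\sup_x\Big\|\big((1-\chi(\cdot/\tau))K\mathbf 1_{[0,\infty)}\big)^{\wedge}(x)\Big\|\le C\tau^{-\gamma}.
\end{equation}
In particular, the kernel $K(r-s)$ has $L^2$ operator norm at most $C\tau^{-\gamma}$ between two intervals at distance at least $\tau$.

\subsection{The atom, the pump and the coupled dynamics}

The atomic Hamiltonian $H_\at$ acts on $\mathbb C^d$. It has eigenvalues $E_1<\dots<E_N$, $N\ge2$, and eigenprojections $P_1,\dots,P_N$. Let $\Sigma=\{E_j-E_k\}$ be the set of Bohr frequencies and $\varpi=E_N-E_1$. The map $P_{\mathfrak D}X=\sum_kP_kXP_k$ projects onto the space $\mathfrak D$ of block--diagonal matrices.

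The pump is given by $\Hp=h_{\mathrm p}+h_{\mathrm p}^*$ with $h_{\mathrm p}=P_Nh_{\mathrm p}P_1$. With self--adjoint matrices $Q_1,\dots,Q_m$, the free dynamics is perturbed by the bounded operator
\[
\eta\cos(\varpi t)\Hp+\lambda\sum_\ell Q_\ell\otimes\Phi(f_\ell).
\]
The initial state is the product of an arbitrary atomic density matrix $\rho_0$ and $\omega_{\mathcal R}$. We write $\rho_\at(t)$ for the atomic density matrix at time $t$. Throughout,
\[
\lambda\neq0,\qquad \eta\in\mathbb R,\qquad \delta:=\lambda^2+|\eta| .
\]

\section{The master equation and the main results}\label{sec:main}

\subsection{The atomic Lindbladian}

For $\epsilon\in\Sigma$ put $Q_{\ell,\epsilon}=\sum_{E_k-E_j=\epsilon}P_jQ_\ell P_k$. Define
\[
V_{k,\epsilon}=\sum_\ell\big((2\pi J(\epsilon))^{1/2}\big)_{k\ell}Q_{\ell,\epsilon},\qquad
G=\sum_{\ell,\ell',\epsilon}\Gamma_{\ell\ell'}(\epsilon)Q_{\ell,\epsilon}^*Q_{\ell',\epsilon}.
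\]
Let $\mathcal V$ be the family of the jump operators $V_{k,\epsilon}$. Then $G+G^*=\sum_{\mathcal V}V^*V$ and $V_{k,-\epsilon}=\e^{-\beta\epsilon/2}V_{k,\epsilon}^*$. We set
\begin{equation}\label{LR}
\LR^{\pm}X=\pm\sum_{V\in\mathcal V}VXV^*-GX-XG^* .
\end{equation}
The operator $\LR:=\LR^+$ is the Davies generator. Its companion $\LR^-$ arises because the reservoir fields anticommute. With $\Lat=-i[H_\at,\cdot]$ and $\Lp=-i[\Hp,\cdot]$, the effective master equation is
\begin{equation}\label{master}
\dot\rho(t)=\big(\Lat+\eta\cos(\varpi t)\Lp+\lambda^2\LR\big)\rho(t),\qquad\rho(0)=\rho_0 .
\end{equation}

Formula \eqref{LR} agrees with the explicit expression in \cite[Section 3.1]{BPW} when $J$ is diagonal, the $Q_\ell$ have no diagonal blocks and the nonzero Bohr frequencies are simple. In general, transitions with the same frequency must be added coherently, as in the general definition in \cite{BP}.

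\subsection{Irreducibility, aperiodicity and the balance condition}

\begin{assumption}[Irreducibility]\label{as:irr}
Only multiples of the identity commute with all $V\in\mathcal V$.
\end{assumption}

This is Spohn's condition \cite{Spohn}. For diagonal $J$ it is equivalent to \cite[Assumption 2]{BPW}, which uses the blocks $P_jVP_k$. Indeed, conjugation by $\e^{itH_\at}$ leaves the commutant $\mathcal V'$ invariant and acts on it by inner automorphisms. So a nontrivial $\mathcal V'$ contains a nontrivial element commuting with $H_\at$, and hence with all the blocks. The converse is clear.

Assumptions \ref{as:reg} and \ref{as:irr} are in force from now on. The next one is used only where stated.

\begin{assumption}[Aperiodicity]\label{as:aper}
No matrix $X\ne0$ anticommutes with all $V\in\mathcal V$.
\end{assumption}

Such an $X$ would be invertible, by Schur's lemma. So Assumption \ref{as:aper} holds as soon as some product of an odd number of jump operators has nonzero trace. For non--degenerate levels with simple Bohr frequencies, one triangle of allowed transitions is enough.

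By Lemma \ref{lem:mix} below, the operator $\frac\eta2\Lp+\lambda^2\LR$ has a one--dimensional kernel, spanned by a density matrix $\tilde\rho_\infty$. We recall from \cite{BPW} how $\rho_\infty:=P_{\mathfrak D}\tilde\rho_\infty$ is characterized. The operator commutes with $\e^{2\pi\Lat/\varpi}$, so $\tilde\rho_\infty$ contains only the frequencies $0,\pm\varpi$. The map $\Lp$ exchanges the frequency $0$ with the frequencies $\pm\varpi$, on which $\LR$ is invertible. Eliminating the latter shows that $\rho_\infty$ is the only density matrix in $\mathfrak D$ that satisfies the \emph{balance condition}
\begin{equation}\label{balance}
\LR\rho_\infty-\frac{\eta^2}{4\lambda^4}\Lp\LR^{-1}\Lp\rho_\infty=0 .
\end{equation}

\subsection{Main results}

\begin{theorem}[Validity of the master equation]\label{thm:valid}
The following bounds hold for all $\lambda\ne0$, all $\eta$ and all $\rho_0$.

\emph{(i)} Assume $(\mathrm H_\gamma)$. If Assumption \ref{as:aper} holds, or if $\gamma>1/2$, then
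\[
\sup_{t\ge0}\|\rho_\at(t)-\rho(t)\|\le C\,(\lambda^2+|\eta|)^\gamma .
\]

\emph{(ii)} Under $(\mathrm H_\gamma)$ alone, $t^{-1}\int_0^t\|\rho_\at(r)-\rho(r)\|\dd r\le C\delta^\gamma$ for all $t>0$.

\emph{(iii)} Under $(\mathrm I)$,
\[
\sup_{t\ge0}\|\rho_\at(t)-\rho(t)\|\le C\,\mathsf e(\delta),\qquad\mathsf e(\delta):=\int_0^\infty\min\{1,\delta s\}\,\|K(s)\|\,\dd s .
\]
In particular, the error is $O(\lambda^2+|\eta|)$ under $(\mathrm I_1)$.
\end{theorem}

\begin{theorem}[The quasi--stationary state]\label{thm:qs}
Assume either $(\mathrm H_\gamma)$ and Assumption \ref{as:aper}, or $(\mathrm I_1)$. In the second case put $\gamma=1$. There is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, there is a unique $2\pi/\varpi$--periodic family of density matrices $\rho_\qs(t)$ such that
\[
\lim_{t\to\infty}\|\rho_\at(t)-\rho_\qs(t)\|=0\quad\text{for every }\rho_0 .
\]
It satisfies $\|\rho_\qs(t)-\e^{t\Lat}\tilde\rho_\infty\|\le C\delta^\gamma$. In particular, $\|P_{\mathfrak D}\rho_\qs(t)-\rho_\infty\|\le C\delta^\gamma$, where $\rho_\infty$ solves \eqref{balance}.
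\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
For every $\gamma\in(0,1)$ and every $\beta$ there is a three--level model satisfying $(\mathrm H_\gamma)$ and Assumptions \ref{as:irr}--\ref{as:aper}, and there is $c>0$, such that
\[
\max_t\|P_{\mathfrak D}\rho_\qs(t)-\rho_\infty\|\ge c\,\delta^\gamma\qquad\text{whenever }|\eta|\le c\text{ and }0<\lambda^2\le c|\eta| .
\]
\end{theorem}

This range contains the moderate pumps $\eta=\varkappa\lambda^2$ with $\varkappa$ large and fixed. Together with Theorem \ref{thm:eff} below, it shows that the order in Theorem \ref{thm:valid} (i) and (ii) is optimal as well.

\begin{remark}[The smooth case]
For $t,\delta\le1$, the Dyson series gives $\rho_\at(t)-\rho(t)=-\lambda^2t\LR\rho_0+O(\lambda^2t^2)$. Hence, for moderate pumps, no regularity of $J$ can bring the error in Theorem \ref{thm:valid} (iii) below the order $\lambda^2$.
\end{remark}

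All the upper bounds are trivial when $\delta$ is bounded away from $0$. In the proofs we therefore take $\delta$ small.

\section{Effective atomic dynamics}\label{sec:eff}

We work in the interaction picture. Put
\[
\mathrm h(t)=\cos(\varpi t)\,\e^{itH_\at}\Hp\e^{-itH_\at}=\tfrac12\Hp+\tfrac12\big(\e^{2i\varpi t}h_{\mathrm p}+\e^{-2i\varpi t}h_{\mathrm p}^*\big).
\]
Let $u_{t,s}$ be the unitary propagator of $\eta\mathrm h(t)$. Let $\cE^\pm_{t,s}$ be the propagator of
\[
\mathfrak M^\pm_t=-i\eta[\mathrm h(t),\cdot]+\lambda^2\LR^\pm .
\]
Since $\LR$ commutes with $\Lat$, we have $\rho(t)=\e^{t\Lat}\cE^+_{t,0}\rho_0$.

\subsection{Relaxation under an arbitrary pump}

Contractivity that does not depend on the Hamiltonian is studied systematically by Wolff, Malz and Trivedi \cite{WMT}. We give a direct proof of what we need, including the version for $\cE^-$.

\begin{lemma}[Uniform relaxation]\label{lem:mix}
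The maps $\cE^\pm_{t,s}$ are contractions, and
\[
\|\cE^+_{t,s}X\|\le C\e^{-c\lambda^2(t-s)}\|X\|\qquad\text{if }\Tr X=0 .
\]
Under Assumption \ref{as:aper}, also $\|\cE^-_{t,s}\|\le C\e^{-c\lambda^2(t-s)}$. The same bounds hold with $\eta\mathrm h(t)$ replaced by any continuous Hamiltonian.
\end{lemma}

\begin{proof}
Let $\varrho(t)=\cE^+_{t,s}\varrho$ be a density matrix, and let $S_k(t)$ be the sum of its $k$ smallest eigenvalues. This Lipschitz function is the minimum of $\Tr P\varrho(t)$ over projections $P$ of rank $k$. So, for almost every $t$, $\dot S_k=\Tr P\dot\varrho$ with a minimizer $P$ that commutes with $\varrho(t)$. The Hamiltonian terms drop out. For $k<d$ we have $\varrho(t)\ge d^{-1}S_{k+1}(1-P)$, and thus
\[
\dot S_k\ge\lambda^2\big(d^{-1}\kappa(P)S_{k+1}-CS_k\big),\qquad\kappa(P):=\sum_{\mathcal V}\|PV(1-P)\|_{\mathrm{HS}}^2 .
\]
The span of $\mathcal V$ is self--adjoint, so $\kappa(P)=0$ forces $P\in\mathcal V'$. By irreducibility and compactness, $\kappa(P)\ge c$. Therefore
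\begin{equation}\label{Sk}
\dot S_k\ge\lambda^2(cS_{k+1}-CS_k).
\end{equation}
Starting from $S_d=1$, downward induction gives $\varrho(s+\lambda^{-2})\ge c'\mathbf 1$ for some $c'>0$. Hence $\cE^+_{s+\lambda^{-2},s}$ contracts differences of density matrices by the factor $1-c'd$. This proves the bound on $\cE^+$.

Now consider the Lindblad evolution on $\mathbb C^d\oplus\mathbb C^d$ with jump operators $V\oplus(-V)$, and with $G$ and the Hamiltonian doubled. It acts as $\cE^+$ on the diagonal blocks and as $\cE^-$ on the off--diagonal ones. Start from $\frac12|\varphi\oplus\varphi'\rangle\langle\varphi\oplus\varphi'|$, with unit vectors $\varphi,\varphi'$. An off--diagonal block of a positive matrix has trace norm at most half the total trace. So $\cE^-$ is a contraction.

Under Assumption \ref{as:aper}, the only nontrivial projections commuting with the new jump operators are the two block projections. Both have expectation $1/2$ at all times. If $S_k<1/4$, the minimizer $P$ is at distance at least $1/4$ from both, and again $\kappa(P)\ge c$. If $S_k\ge1/4$, then \eqref{Sk} holds after increasing $C$. So the state at time $s+\lambda^{-2}$ dominates $c'\mathbf 1$. Subtracting $c'\mathbf 1$ and using positivity once more gives $\|\cE^-_{s+\lambda^{-2},s}|\varphi\rangle\langle\varphi'|\|\le1-2c'd$.
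\end{proof}

\subsection{Large time behavior}

\begin{theorem}[Large time behavior of the master equation]\label{thm:eff}
For all $\lambda\neq0$, $\eta$, $\rho_0$ and $t\ge0$,
\[
\|\rho(t)-\e^{t\Lat}\tilde\rho_\infty\|\le C\big(|\eta|+\e^{-c\lambda^2t}\big).
\]
\end{theorem}

\begin{proof}
By the singular value decomposition of $h_{\mathrm p}$, the matrix $\mathrm h(t)$ is a direct sum of zero and of traceless $2\times2$ blocks, in each of which $\Hp=s\sigma_x$ with $s>0$. In such a block the propagator over one period is generated by a traceless Hamiltonian $\frac12\eta s\sigma_x+O(\eta^2)$. A unitary $1+O(\eta)$ conjugates this Hamiltonian to a multiple of $\sigma_x$ that depends only on $\eta s$. Consequently,
\begin{equation}\label{floquet}
u_{t,s}=W(t)\e^{-i(t-s)H_F}W(s)^*,\qquad H_F=\tfrac\eta2\Hp+\phi(\Hp).
\end{equation}
Here $W(t)$ is a periodic unitary with $\|W(t)-1\|\le C|\eta|$, and $\phi$ is a function on the spectrum of $\Hp$ with $|\phi|\le C\eta^2$.

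The equation for $\tilde\rho_\infty$ gives $|\eta|\,\|[\Hp,\tilde\rho_\infty]\|\le C\lambda^2$. It follows that
\[
\|[\phi(\Hp),\tilde\rho_\infty]\|\le C\eta^2\|[\Hp,\tilde\rho_\infty]\|\le C\lambda^2|\eta| .
\]
Hence
\[
(\partial_t-\mathfrak M_t^+)(W\tilde\rho_\infty W^*)=iW[H_F,\tilde\rho_\infty]W^*-\lambda^2\LR(W\tilde\rho_\infty W^*)=O(\lambda^2|\eta|).
\]
This defect is traceless. Duhamel's formula and Lemma \ref{lem:mix} finish the proof.
\end{proof}

The proof applies equally to the explicit Lindbladian of \cite[Section 3.1]{BPW}. It replaces the error $|\lambda|^{2-\varepsilon}$ of \cite[Theorem 4.6]{BPW} by $|\eta|$ and removes the restriction on the pump.

\section{Comparison with the microscopic dynamics}\label{sec:weak}

\subsection{The pull--through formula}

The reduced dynamics depends on the reservoir only through Wick's rule. We may therefore realize the fields on a fermionic Fock space $\mathcal F$ with vacuum $\Omega$, in such a way that
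\[
\Phi_\ell(t)=a_\ell(t)+a_\ell(t)^*,\qquad a_\ell(t)\Omega=0,\qquad\{a_\ell(t),a_{\ell'}(s)^*\}=K_{\ell\ell'}(t-s).
\]
Put $Q_\ell(t)=\sum_\epsilon\e^{-i\epsilon t}Q_{\ell,\epsilon}$. For $\varsigma=\pm$, let $U^\varsigma_{t,s}$ be the propagator of $\eta\mathrm h(t)+\varsigma\lambda\sum_\ell Q_\ell(t)\Phi_\ell(t)$. Define
\[
\cT^\varsigma_{t,s}X=\Tr_{\mathcal F}\,U^+_{t,s}\big(X\otimes|\Omega\rangle\langle\Omega|\big)(U^\varsigma_{t,s})^* .
\]
Then $\rho_\at(t)=\e^{t\Lat}\cT^+_{t,0}\rho_0$. We take $0$ as the initial time. All estimates hold uniformly for any other initial time, with the same proofs.

Differentiating $(U^{-\varsigma}_{v,s})^*a_\ell(r)U^\varsigma_{v,s}$ in $v$ gives the standard pull--through formula
\begin{equation}\label{pull}
a_\ell(r)U^\varsigma_{v,s}=U^{-\varsigma}_{v,s}\Big(a_\ell(r)-i\varsigma\lambda\sum_{\ell'}\int_s^vK_{\ell\ell'}(r-w)(U^{-\varsigma}_{w,s})^*Q_{\ell'}(w)U^\varsigma_{w,s}\,\dd w\Big).
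\end{equation}
For an orthonormal basis $\{\varphi_j\}$ of $\mathbb C^d$, set
\[
b(r)=1+|\lambda|^{-1}\sum_{\ell,\varsigma,j}\|a_\ell(r)U^\varsigma_{r,0}(\varphi_j\otimes\Omega)\| .
\]
Below, $\psi(r)$ and $\psi'(r)$ are vectors of the form $U^\pm_{r,0}(\varphi\otimes\Omega)$ with $\|\varphi\|=1$.

\begin{lemma}[Slow variation of atomic observables]\label{lem:slow}
One has $\int_0^tb\le Ct$, and $b\le C$ under $(\mathrm I)$. For $0\le s\le r$, all signs $\varsigma,\varsigma'$ and all atomic matrices $A,B,B'$ of norm at most one,
\begin{align}
\big|\langle U^{\varsigma'}_{r,s}B'\psi'(s),u_{r,s}Au_{r,s}^*U^\varsigma_{r,s}B\psi(s)\rangle-\langle B'\psi'(s),AB\psi(s)\rangle\big|&\le C\lambda^2\int_s^rb,\label{slow1}\\
\|u_{r,s}Bu_{r,s}^*U^\varsigma_{r,s}\psi(s)-U^{\varsigma'}_{r,s}B\psi(s)\|^2&\le C\lambda^2\int_s^rb.\label{slow2}
\end{align}
Both bounds hold without the unitaries $u_{r,s}$ if $\lambda^2$ is replaced by $\delta$.
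\end{lemma}

\begin{proof}
For a Hilbert space valued function $y$ with $\|y(w)\|\le1$, the Plancherel and Cauchy--Schwarz inequalities give
\begin{equation}\label{planch}
\int_s^r\Big\|\int_s^vK_{\ell\ell'}(v-w)y(w)\dd w\Big\|\dd v\le\|\Gamma\|_\infty(r-s).
\end{equation}
With \eqref{pull}, this bounds $\int_0^tb$. Under $(\mathrm I)$, the bound $b\le C$ follows directly from \eqref{pull}.

Next, apply \eqref{pull} with $r=v$ to $\psi(s)$. This bounds $\|a_\ell(v)\psi(s)\|$ by $\|a_\ell(v)\psi(v)\|$ plus an integral term. Apply it again to $B\psi(s)$, noting that $B$ commutes with $a_\ell(v)$. By \eqref{planch},
\[
\int_s^r\|a_\ell(v)U^\varsigma_{v,s}B\psi(s)\|\dd v\le C|\lambda|\int_s^rb .
\]
Now differentiate the first scalar product in \eqref{slow1} with respect to $r$. The pump terms cancel. Every remaining term contains a factor $\lambda$ and an annihilation operator acting on one of the two vectors. This proves \eqref{slow1}, and \eqref{slow2} follows by expanding the square. The last claim follows from $\|u_{r,s}-1\|\le C\min\{1,|\eta|(r-s)\}$.
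\end{proof}

\subsection{The defect in the master equation}

Let $X=|\varphi\rangle\langle\varphi'|$, $\psi(r)=U^+_{r,0}(\varphi\otimes\Omega)$ and $\psi'(r)=U^\varsigma_{r,0}(\varphi'\otimes\Omega)$. We study the defect
\[
\xi(r):=(\partial_r-\mathfrak M^\varsigma_r)\cT^\varsigma_{r,0}X .
\]
Let $A(r)$ be a matrix--valued test function. The contribution of the reservoir to $\Tr A(r)\partial_r\cT^\varsigma_{r,0}X$ is
\[
i\lambda\sum_\ell\big\langle\psi'(r),\big(\varsigma Q_\ell(r)A(r)-A(r)Q_\ell(r)\big)\big(a_\ell(r)+a_\ell(r)^*\big)\psi(r)\big\rangle .
\]
By \eqref{pull}, the part with $a_\ell(r)$ is the sum over $\ell,\ell',\epsilon,\epsilon'$ of
\begin{equation}\label{term}
\lambda^2\int_0^rK_{\ell\ell'}(r-s)\,\e^{i\epsilon'r-i\epsilon s}\langle Z(r),Y(s)\rangle\,\dd s,
\end{equation}
where
\[
Y(s)=(U^-_{s,0})^*Q_{\ell',\epsilon}\psi(s),\qquad
Z(r)=(U^-_{r,0})^*\big(\varsigma Q_{\ell,\epsilon'}^*A(r)-A(r)Q_{\ell,\epsilon'}^*\big)^*\psi'(r).
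\]
The part with $a_\ell(r)^*$ is the complex conjugate of the same expression, with $A,\psi,\psi',U^-$ replaced by $A^*,\psi',\psi,U^{-\varsigma}$. It obeys the same estimates.

If \eqref{term} is replaced in both parts by
\begin{equation}\label{markov}
\lambda^2\,\mathbf 1[\epsilon=\epsilon']\,\Gamma_{\ell\ell'}(\epsilon)\langle Z(r),Y(r)\rangle,
\end{equation}
then the sum is exactly $\lambda^2\Tr A(r)\LR^\varsigma\cT^\varsigma_{r,0}X$, because $\Gamma+\Gamma^*=2\pi J$. So $\Tr A(r)\xi(r)$ is a finite sum of differences between \eqref{term} and \eqref{markov}.

\begin{proposition}[Weak form of the master equation]\label{prop:weak}
Assume $(\mathrm H_\gamma)$. Let $A$ be Lipschitz on the interval of integration, with $\|A\|\le1$ and $\|\dot A\|\le\delta$.

\emph{(a)} $\big|\int_0^t\Tr A\xi\,\dd r\big|\le C\delta^\gamma(1+\lambda^2t)$.

\emph{(b)} If $\gamma>1/2$ and $0\le t_1\le t_2\le t_1+\lambda^{-2}$, then $\big|\int_{t_1}^{t_2}\Tr A\xi\,\dd r\big|\le C\delta^\gamma$.
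\end{proposition}

\begin{proof}
(a) We drop the indices $\ell,\ell'$. By Lemma \ref{lem:slow}, for $s\le r$ each of the quantities
\begin{equation}\label{incr}
\begin{gathered}
\|Y(r)-Y(s)\|^2,\qquad\|Z(r)-Z(s)\|^2,\\
|\langle Z(r),Y(s)\rangle-\langle Z(r),Y(r)\rangle|,\qquad|\langle Z(r),Y(r)\rangle-\langle Z(s),Y(s)\rangle|
\end{gathered}
\end{equation}
is at most $C\delta\int_s^rb$. Extend $Y$ and $Z$ by zero outside $[0,t]$. Then
\[
\|Y(\cdot+h)-Y\|_{L^2}^2\le C(t+\delta^{-1})\min\{1,\delta|h|\},
\]
and likewise for $Z$. Integrating against $|h|^{-1-\sigma}\dd h$ gives, for each $\sigma\in(0,1)$,
\begin{equation}\label{sobolev}
\int|x|^\sigma\big(\|\hat Y(x)\|^2+\|\hat Z(x)\|^2\big)\dd x\le C_\sigma(t+\delta^{-1})\delta^\sigma .
\end{equation}
By Plancherel's theorem, the integral of \eqref{term} over $[0,t]$ is
\begin{equation}\label{fourier}
\frac{\lambda^2}{2\pi}\int\Gamma(x)\,\langle\hat Z(x-\epsilon'),\hat Y(x-\epsilon)\rangle\,\dd x .
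\end{equation}

Choose a finite sum $\mathsf P(x)=\sum_jc_j\e^{ih_jx}$, with $h_j\ge0$, that agrees with $\Gamma$ on $\Sigma$. Then
\begin{equation}\label{interp}
|\Gamma(x)-\mathsf P(x)|\le C|x-\epsilon|^{\gamma/2}|x-\epsilon'|^{\gamma/2}.
\end{equation}
By \eqref{sobolev} and the Cauchy--Schwarz inequality, replacing $\Gamma$ by $\mathsf P$ in \eqref{fourier} costs at most $C\lambda^2(t+\delta^{-1})\delta^\gamma$. The contribution of $\mathsf P$ is
\begin{align*}
&\lambda^2\sum_jc_j\e^{i\epsilon h_j}\int\e^{i(\epsilon'-\epsilon)r}\langle Z(r),Y(r-h_j)\rangle\dd r\\
&\qquad=\lambda^2\Gamma(\epsilon)\int_0^t\e^{i(\epsilon'-\epsilon)r}\langle Z(r),Y(r)\rangle\dd r+O\big(\lambda^2(1+\delta t)\big),
\end{align*}
by the third bound in \eqref{incr}. If $\epsilon=\epsilon'$, the main term is the integral of \eqref{markov}. Otherwise it is $O(\lambda^2(1+\delta t))$, by integration by parts and the fourth bound in \eqref{incr}. This proves (a).

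(b) Put $T_0=\lambda^{-2}$. Split the region $s<t_1-T_0$ into intervals of length $2^jT_0$ at distance $2^jT_0$ from $t_1$. If $\|y(s)\|\le1$, then \eqref{tail} gives
\[
\int_{t_1}^{t_1+T_0}\Big\|\int_0^{(t_1-T_0)_+}K(r-s)y(s)\dd s\Big\|\dd r\le C\sum_{j\ge0}T_0^{1/2}(2^jT_0)^{1/2-\gamma}\le CT_0^{1-\gamma}.
\]
Together with \eqref{pull} and \eqref{planch}, this shows that the integral of $b$ over any interval of length $T_0$ is at most $CT_0$. It also shows that dropping $s<t_1-T_0$ from \eqref{term} costs $O(|\lambda|^{2\gamma})$. Now repeat the proof of (a), with $Z$ supported in $[t_1,t_2]$ and $Y$ supported in $[(t_1-T_0)_+,t_2]$.
\end{proof}

Duhamel's formula reads $(\cT^\varsigma_{t,0}-\cE^\varsigma_{t,0})X=\int_0^t\cE^\varsigma_{t,r}\xi(r)\dd r$. We denote transposition with respect to the trace by $\top$. Taking $A(r)=(\cE^\varsigma_{t,r})^\top A$ in Proposition \ref{prop:weak} (a) gives the following bound.

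\begin{corollary}[Kinetic times]\label{cor:fin}
Under $(\mathrm H_\gamma)$, $\|\cT^\pm_{t,s}-\cE^\pm_{t,s}\|\le C\delta^\gamma\big(1+\lambda^2(t-s)\big)$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:valid} without aperiodicity}

Here $\varsigma=+$, so $\xi$ is traceless. Fix $t$ and $\|A\|\le1$, and let $A(r)$ be the traceless part of $(\cE^+_{t,r})^\top A$. By Lemma \ref{lem:mix} and $(\mathfrak M^+_r)^\top\mathbf 1=0$,
\[
\|A(r)\|+\delta^{-1}\|\dot A(r)\|\le C\alpha(r),\qquad\alpha(r):=\e^{-c\lambda^2(t-r)} .
\]
We have to bound $\int_0^t\Tr A(r)\xi(r)\dd r$.

\emph{Part (i) for $\gamma>1/2$.} Sum Proposition \ref{prop:weak} (b) over consecutive intervals of length $\lambda^{-2}$. The weights $\alpha$ form a geometric series.

\emph{Part (iii).} Since $b\le C$, Lemma \ref{lem:slow} gives
\[
|\langle Z(r),Y(s)-Y(r)\rangle|\le C\alpha(r)\min\{1,\delta(r-s)\},\qquad|\partial_r\langle Z(r),Y(r)\rangle|\le C\delta\alpha(r).
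\]
So \eqref{term} equals $\lambda^2\Gamma(\epsilon)\e^{i(\epsilon'-\epsilon)r}\langle Z(r),Y(r)\rangle$ up to $C\lambda^2\alpha(r)\big(\mathsf e(\delta)+\int_r^\infty\|K\|\big)$. The integral of this error over $[0,t]$ is $O(\mathsf e(\delta))$. The terms with $\epsilon\ne\epsilon'$ contribute $O(\delta)$, by integration by parts. Finally, $\delta\le C\mathsf e(\delta)$ because $K\neq0$.

\emph{Part (ii).} For $t\le\lambda^{-2}$ use Corollary \ref{cor:fin}. Otherwise, let $B(v)$ be measurable with $\|B(v)\|\le1$, and take instead for $A(r)$ the traceless part of $\int_r^t(\cE^+_{v,r})^\top B(v)\dd v$. Then $\|A\|+\delta^{-1}\|\dot A\|\le C\lambda^{-2}$. By Proposition \ref{prop:weak} (a),
\[
\Big|\int_0^t\Tr B(v)(\cT^+_{v,0}-\cE^+_{v,0})X\,\dd v\Big|=\Big|\int_0^t\Tr A\xi\,\dd r\Big|\le C\delta^\gamma t .
\]
Taking the supremum over $B$ proves (ii). \qed

\section{Memory at long range}\label{sec:LY}

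Except in its last paragraph, this section assumes $(\mathrm H_\gamma)$ and Assumption \ref{as:aper}.

\subsection{A zero--free Grassmann integral}

Let $\cK$ be a Hilbert space, and consider the Grassmann algebra with generators $\theta(v)$ depending linearly on $v\in\cK$. Define $\|f\|$ as the infimum of $\sum_j|c_j|$ over all ways of writing $f$ as a sum of terms $c_j\,\theta(v_1)\cdots\theta(v_{k})$ with unit vectors $v_i$. By Gram--Schmidt, the vectors in each term may be taken orthonormal. The completion $\mathfrak G(\cK)$ is a Banach algebra, and its norm is additive over degrees.

An antisymmetric bilinear form $\cC$ defines the Gaussian functional
\[
\E[\theta(v_1)\cdots\theta(v_k)]=\operatorname{Pf}\big(\cC(v_i,v_j)\big),
\]
which vanishes for odd $k$. If $\cC$ has norm at most one, then $|\E f|\le\|f\|$, because $\operatorname{Pf}^2=\det$.

\begin{lemma}[Absence of zeros]\label{lem:LY}
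Let $\cK=\cK_1\oplus\dots\oplus\cK_{n+1}$, and let $\cC$ have norm at most one. For $x\le n$, let $f_x\in\mathfrak G(\cK_x)$ be even with $\|f_x\|<1$. Put $F=\prod_{x\le n}(1+f_x)$. Then $\E F\ne0$, and
\[
|\E[fF]|\le\|f\|\,|\E F|\qquad\text{for all even }f\in\mathfrak G(\cK_{n+1}).
\]
\end{lemma}

\begin{proof}
Call $g\in\mathfrak G(\cK_x)$ \emph{elementary} if $g=\prod_{j=1}^k\big(1+z_j\theta(v_{2j-1})\theta(v_{2j})\big)$ with $k\ge0$, orthonormal vectors $v_i\in\cK_x$ and $|z_j|<1$. We prove by induction on $r=0,\dots,n$ that
\begin{equation}\label{ind}
\E\Big[\prod_{x\le r}(1+f_x)\prod_{x>r}g_x\Big]\neq0\qquad\text{for all elementary }g_x\in\mathfrak G(\cK_x).
\end{equation}
For $r=0$, the square of this expectation is $\det(1-\mathsf Z\mathsf C)$. Here $\mathsf C$ is the matrix of $\cC$ on the orthonormal vectors involved, and $\mathsf Z$ is the direct sum of the antisymmetric $2\times2$ matrices with entries $\pm z_j$. Since $\|\mathsf Z\mathsf C\|<1$, the determinant is nonzero.

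Assume \eqref{ind} for some $r$. Fix the $g_x$ with $x>r+1$. For even $f\in\mathfrak G(\cK_{r+1})$, let $\mathsf l(f)$ be the expectation in \eqref{ind} with $f$ in place of $g_{r+1}$. For orthonormal $v_1,\dots,v_{2k}$, the polynomial
\[
z\mapsto\mathsf l\Big(\prod_{j=1}^k\big(1+z\theta(v_{2j-1})\theta(v_{2j})\big)\Big)
\]
has degree at most $k$ and no zero in the open unit disc. So its coefficient of $z^k$ is bounded in modulus by its constant term, that is,
\[
|\mathsf l(\theta(v_1)\cdots\theta(v_{2k}))|\le|\mathsf l(1)| .
\]
Hence $|\mathsf l(f)|\le\|f\|\,|\mathsf l(1)|$ for all even $f$, and $\mathsf l(1)\neq0$. If $r<n$, this gives $\mathsf l(1+f_{r+1})\ne0$, which is \eqref{ind} for $r+1$. For $r=n$ it is the assertion of the lemma.
\end{proof}

\subsection{Representation of the dynamics by time blocks}\label{sec:rep}

We pass to the interaction picture with respect to the pump as well. Thus $Q_\ell(t)$ now stands for $u_{t,0}^*Q_\ell(t)u_{t,0}$. This conjugates $\cT^\pm$ and $\cE^\pm$ by unitaries, so it affects none of the bounds above, and we keep the same symbols.

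Let $\mathfrak V=\mathcal B(\mathbb C^d)\otimes\mathbb C^2$, with basis vectors $e_j$ of $\mathbb C^2$ indexed modulo $2$. For $\alpha=(\ell,\pm)$ define operators on $\mathfrak V$ by
\begin{align*}
\mathfrak q_{\ell,+}(r)(X\otimes e_j)&=-i\lambda\,Q_\ell(r)X\otimes e_{j+1},\\
\mathfrak q_{\ell,-}(r)(X\otimes e_j)&=-i\lambda(-1)^jXQ_\ell(r)\otimes e_{j+1}.
\end{align*}
On the trace class $\mathcal S_1(\mathcal F)$, let $\cP$ be conjugation by the fermion parity, and put
\[
\phi_{\ell,+}(r)Y=\Phi_\ell(r)Y,\qquad\phi_{\ell,-}(r)Y=\cP(Y\Phi_\ell(r)).
\]
These operators anticommute with $\cP$.

Let $\cW_{t,s}$ be the propagator of $\sum_\alpha\mathfrak q_\alpha(r)\phi_\alpha(r)$ on $\mathfrak X=\mathfrak V\otimes\mathcal S_1(\mathcal F)$. It commutes with $(-1)^j\cP$. The eigenspace of this operator for the eigenvalue $\varsigma$ is identified with $\mathcal S_1(\mathbb C^d\otimes\mathcal F)$ by forgetting $e_j$. On it, $\cW_{t,s}$ acts as $Y\mapsto U^+_{t,s}Y(U^\varsigma_{t,s})^*$. We equip $\mathfrak X$ with the sum of these two trace norms, so that $\cW_{t,s}$ is an isometry. With $\langle M\rangle:=\Tr_{\mathcal F}M(\,\cdot\otimes|\Omega\rangle\langle\Omega|)$ we have
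\[
\langle\cW_{t,s}\rangle=\cT^+_{t,s}\oplus\cT^-_{t,s}.
\]

For $s_1<\dots<s_k$, Wick's rule shows that $\langle\phi_{\alpha_k}(s_k)\cdots\phi_{\alpha_1}(s_1)\rangle$ is the Pfaffian, in the order written, of the antisymmetric kernel $\cC$ given for $r>s$ by
\[
\cC_{(\ell,\pm),(\ell',+)}(r-s)=K_{\ell\ell'}(r-s),\qquad\cC_{(\ell,\pm),(\ell',-)}(r-s)=-\overline{K_{\ell\ell'}(r-s)} .
\]
Indeed, for even $k$, bringing the fields into time order produces a sign $(-1)^{k-i}$ for each right multiplication at position $i$. The factor $\cP$ in $\phi_{\ell,-}$ supplies exactly this sign.

Fix $t>0$, and put $T=L\lambda^{-2}$ with a constant $L\ge1$ to be chosen. Let $I_1,\dots,I_n$ be consecutive intervals of length $T$ such that $I_1$ contains $0$ and $I_n$ ends at $t$. Set $\mathfrak q_\alpha(r)=0$ for $r<0$. Let $\cT^\pm_x$ be the reduced maps over the interval $I_x$. Let $\cC^{\mathrm{out}}$ be the kernel $\cC(r-s)$ with the diagonal blocks $I_x\times I_x$ removed. We write $\theta(v)=\sum_\alpha\int v_\alpha(r)\theta_\alpha(r)\dd r$, let the $\theta$'s commute with operators on $\mathfrak X$, and define the time--ordered exponential
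\begin{equation}\label{Tx}
\bT_x(z)=\Big\langle\operatorname{Texp}\int_{I_x}\sum_\alpha\mathfrak q_\alpha(r)\big(\phi_\alpha(r)+z\,\theta_\alpha(r)\cP\big)\dd r\Big\rangle .
\end{equation}
In particular, $\bT_x(0)=\cT^+_x\oplus\cT^-_x$.

\begin{proposition}[Block estimate]\label{prop:block}
Put $R=|\lambda|^{-\gamma/2}$, and let $\lambda$ be small, depending on $L$. There are Hilbert spaces $\cK_x$, obtained by completing $L^\infty(I_x;\mathbb C^{2m})$ in a seminorm, with the following properties.

\emph{(a)} The form $\cC^{\mathrm{out}}$ has norm at most one on $\bigoplus_x\cK_x$.

\emph{(b)} The function $\bT_x(z)$ is analytic with values in $\mathcal B(\mathfrak V)\otimes\mathfrak G(\cK_x)$, and $\|\bT_x(z)-\bT_x(0)\|\le C|z|/R$ for $|z|\le R$.

\emph{(c)} If $\E$ has covariance $\cC^{\mathrm{out}}$, then $\cT^+_{t,0}\oplus\cT^-_{t,0}=\E[\bT_n(1)\cdots\bT_1(1)]$.
\end{proposition}

The proof is given in Section \ref{sec:block}.

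\subsection{Proof of Theorem \ref{thm:valid} (i) under aperiodicity}\label{sec:proofi}

\emph{Step 1: reduction to a scalar product.} Choose a basis $v_0,v_1,\dots$ of $\mathfrak V$ as follows. The first vector is $v_0=d^{-1}\mathbf 1\otimes e_0$. Each other $v_i$ is either \emph{even}, of the form $X\otimes e_0$ with $\Tr X=0$, or \emph{odd}, of the form $X\otimes e_1$.

For each $x$ and each $i\ge1$, add to $\cK_x$ one new orthonormal vector if $v_i$ is odd, and two if $v_i$ is even. Let $\mathsf b_{x,i}$ be the product of the corresponding generators. Add the same number of vectors to $\cK_{x+1}$, and call the product of their generators $\bar{\mathsf b}_{x,i}$. The space $\cK_{n+1}$ consists of such vectors only. Put $\mathsf b_{x,0}=\bar{\mathsf b}_{x,0}=1$. Extend the covariance by pairing corresponding new vectors, with signs chosen so that
\[
\E[\bar{\mathsf b}_{x,j}\mathsf b_{x,i}]=\mathbf 1[i=j].
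\]
The extended covariance still has norm at most one.

Let $\kappa_0=1$ and $\kappa_i=\kappa\in(0,1)$ for $i\ge1$. Define
\begin{align*}
F_x(z)&=\sum_{i,j}\kappa_i\,\mathsf b_{x,i}\,\bT_x(z)_{ij}\,\kappa_j^{-1}\,\bar{\mathsf b}_{x-1,j}\qquad(x\ge2),\\
F_1(z)&=\sum_i\kappa_i\,\mathsf b_{1,i}\,\big(\bT_1(z)(\rho_0\otimes e_0)\big)_i .
\end{align*}
These elements are even, because each $\mathfrak q_\alpha$ flips $e_j$ and $\langle\cdot\rangle$ annihilates odd products of $\phi$'s. Define $\varrho(z)$ by
\[
\varrho(z)\otimes e_0=\E[\bT_n(z)\cdots\bT_1(z)](\rho_0\otimes e_0).
\]
The pairs $\bar{\mathsf b}_{x,j}\mathsf b_{x,i}$ are adjacent in the product $F_n\cdots F_1$, and only even pairs contribute. So no signs arise, and
\begin{equation}\label{scalar}
\E[F_n\cdots F_1]=\Tr\varrho(z),\qquad\E[\bar{\mathsf b}_{n,j}F_n\cdots F_1]=\kappa\,\varrho(z)_j\quad(v_j\text{ even}).
\end{equation}

Since $\cT_x^+$ preserves the trace, $\bT_x(0)_{00}=1$ and $\bT_x(0)_{0j}=0$ for $j\ge1$. The entries $\bT_x(0)_{i0}$ are bounded. For $x\ge2$ and $i,j\ge1$, Lemma \ref{lem:mix} and Corollary \ref{cor:fin} give
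\[
|\bT_x(0)_{ij}|\le C(\e^{-cL}+L\delta^\gamma).
\]
This is where aperiodicity is used. With Proposition \ref{prop:block} (b) we get, for all $x$,
\[
\|F_x(z)-1\|\le C\big(\kappa+\e^{-cL}+L\delta^\gamma+\kappa^{-1}|z|/R\big).
\]
We fix $\kappa$ small and $L$ large, and then choose $c_1>0$ and $\delta_0$ small. We can then assume, for $\delta\le\delta_0$, that $c_1R\ge2$ and
\begin{equation}\label{small}
\|F_x(z)-1\|\le1/4\qquad\text{for }|z|\le c_1R .
\end{equation}
We can also assume that, for $x\ge2$, the map $\cT^-_x$ and the restriction of $\cT_x^+$ to traceless matrices have norm at most $1/2$.

\emph{Step 2: analyticity.} By Lemma \ref{lem:LY} and \eqref{scalar}, the function $g(z)=\varrho(z)/\Tr\varrho(z)$ is analytic on $|z|<c_1R$. It is bounded there by a constant \emph{independent of $n$}, and it is even. Let $g_2$ be its coefficient of $z^2$. Cauchy's estimates give
\begin{equation}\label{cauchy}
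g(1)=g(0)+g_2+O(R^{-4}),\qquad R^{-4}=|\lambda|^{2\gamma}\le\delta^\gamma .
\end{equation}
Here $g(1)=\cT^+_{t,0}\rho_0$ and $g(0)=\rho_n$, where $\rho_x:=\cT^+_x\cdots\cT^+_1\rho_0$. On each block, $\cT^+$ and $\cE^+$ differ by a map of norm $O(\delta^\gamma)$ with traceless range. A telescoping sum and Lemma \ref{lem:mix} therefore give $\|\rho_n-\cE^+_{t,0}\rho_0\|\le C\delta^\gamma$.

\emph{Step 3: the first correction.} Since $\cC^{\mathrm{out}}$ has no diagonal blocks,
\[
g_2=\sum_{x>y}\cT^+_n\cdots\cT^+_{x+1}\big(D_{xy}\rho_{y-1}-\rho_x\Tr D_{xy}\rho_{y-1}\big),
\]
where $D_{xy}=\E[\bT_x'(0)\,\cT^-_{x-1}\cdots\cT^-_{y+1}\,\bT_y'(0)]$ acts on the $e_0$ component. The expression in brackets is traceless. So it suffices to prove that
\begin{equation}\label{Dxy}
\|D_{xy}\|\le C\delta^\gamma\,2^{-(x-y)} .
\end{equation}

The derivative $\bT_x'(0)$ is the integral of $\theta_\alpha(r)$ against the kernel $\langle\cW\,\mathfrak q_\alpha(r)\cP\,\cW\rangle$. This kernel is bounded by $C|\lambda|$, so its $L^2(I_x)$ norm is at most $C$. If $x\ge y+2$, the two blocks are at distance at least $T$. Then \eqref{tail}, applied to each matrix entry, gives $\|D_{xy}\|\le CT^{-\gamma}2^{-(x-y)}$.

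If $x=y+1$, then $D_{xy}$ is the coefficient of $z^2$ in the even function $\E[\bT_{y+1}(z)\bT_y(z)]$, which is bounded on $|z|\le R$. So $D_{xy}$ is the difference of the values at $z=1$ and $z=0$, up to $O(R^{-4})$. By Corollary \ref{cor:fin}, both values are within $C\delta^\gamma$ of the effective propagator over the two blocks. This proves \eqref{Dxy}, and \eqref{cauchy} gives the theorem. \qed

\subsection{Proof of Theorem \ref{thm:qs}}

We first show that the state at a fixed time $t$ has a limit when the initial time tends to $-\infty$, and that this limit does not depend on the initial states. We use the following classical result.

\begin{theorem}[Littlewood--Bogdanowicz--Pe\l czy\'nski, see \cite{Pel,Dineen}]\label{thm:LBP}
On the unit ball of $c_0$, every continuous homogeneous polynomial is a uniform limit of polynomials that depend on finitely many coordinates.
\end{theorem}

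Label the blocks before $t$ by $x\le0$, and put $f_x=F_x(1)-1$. Let $s_k\to-\infty$ be initial times lying in distinct blocks $x_k$, with arbitrary initial density matrices. Define $1+f'_{x_k}$ by the formula for $F_1(1)$, with the $k$th initial time and state. Put $f'_x=0$ for all other $x$. For even $v_j$ and finitely supported sequences $\zeta,\zeta'$, set
\[
g_j(\zeta,\zeta')=\frac{\E\big[\bar{\mathsf b}_{0,j}\prod_x(1+\zeta_xf_x+\zeta_x'f_x')\big]}{\E\big[\prod_x(1+\zeta_xf_x+\zeta_x'f_x')\big]} .
\]
By \eqref{small} and Lemma \ref{lem:LY}, $g_j$ is analytic and bounded by $1$ when all coordinates have modulus less than $2$. So its homogeneous Taylor polynomial of degree $l$ is bounded by $2^{-l}$ on the unit ball, and extends continuously to $c_0$. By Theorem \ref{thm:LBP}, $g_j$ is a uniform limit, on the closed unit ball, of polynomials in finitely many coordinates. Hence $g_j$ converges along every sequence in that ball that converges coordinatewise.

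Take $\zeta_x=\mathbf 1[x>x_k]$ and $\zeta'_x=\mathbf 1[x=x_k]$. This sequence converges coordinatewise as $k\to\infty$. By \eqref{scalar}, $\kappa^{-1}g_j(\zeta,\zeta')$ is the $j$th component of the state at time $t$ started at $s_k$. So these states converge. Any two sequences of initial data have subsequences that can be interlaced, so the limit is always the same.

Under $(\mathrm I_1)$, the same conclusion is proven in Section \ref{sec:I1}. In either case, let $\rho_\qs(t)$ be the limit, written in the Schr\"odinger picture. It is periodic because the Hamiltonian is. Moreover, $\rho_\at(t+2\pi k/\varpi)$ is the state at time $t$ started at $-2\pi k/\varpi$, so it tends to $\rho_\qs(t)$ as $k\to\infty$. The convergence is uniform over one period, since $\rho_\at$ is Lipschitz. The bound on $\rho_\qs(t)-\e^{t\Lat}\tilde\rho_\infty$ now follows from Theorems \ref{thm:valid} and \ref{thm:eff}. \qed

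\section{Optimality of the exponent}\label{sec:opt}

We prove Theorem \ref{thm:opt}. Take $H_\at=\operatorname{diag}(0,1,3)$, $h_{\mathrm p}=|3\rangle\langle1|$ and $m=1$, and let all entries of $Q$ be $1$. With $\mathbf E(p)=|p|$, choose a radial form factor such that
\[
J(x)=\frac{|x^2-4|^\gamma\,\e^{-x^2}}{1+\e^{-\beta x}} .
\]
The nonzero jump operators are multiples of $\mathbf 1$, $|1\rangle\langle2|$, $|1\rangle\langle3|$ and their adjoints. So all the assumptions hold. Since $J(\pm2)=0$,
\[
\Tr P_2\mathfrak M^+_r\varrho=2\pi\lambda^2J(1)\big(\e^{-\beta}\varrho_{11}-\varrho_{22}\big),
\qquad\text{and}\qquad(\rho_\infty)_{22}=\e^{-\beta}(\rho_\infty)_{11}.
\]
The transition between the levels $3$ and $2$ is thus closed in the effective theory. We show that the pump reopens it at order $|\eta|^\gamma$.

Start from a pure state, and let $\bar p_j$ be the average of $\rho_\at(r)_{jj}$ over $[0,t]$. Below, $o(1)$ refers to the limit in which first $t\to\infty$, and then $\eta\to0$ and $\lambda^2/\eta\to0$.

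\emph{Step 1: the leading defect.} Fix $\sigma$ with $\gamma<\sigma<\min\{1,2\gamma\}$. Follow the proof of Proposition \ref{prop:weak} (a) with $A=P_2$, $\varsigma=+$ and $\psi'=\psi$. The function $\Gamma$ is smooth away from $\pm2$. So \eqref{interp} holds with $\sigma$ in place of $\gamma$, unless $\epsilon=\epsilon'=\pm2$. All terms other than these two therefore contribute $O(\lambda^2t\delta^\sigma)$.

In the two remaining terms, $Z=\pm Y_\pm$, where $Y_+$ and $Y_-$ are built from $|2\rangle\langle3|$ and $|3\rangle\langle2|$. Furthermore,
\[
\operatorname{Re}(\Gamma-\mathsf P)(\pm2+x)=\pi j_\pm|x|^\gamma+O(|x|^\sigma),\qquad j_-=\e^{-2\beta}j_+>0 .
\]
Introduce the measures $\dd\mu_\pm=(2\pi t)^{-1}\|\hat Y_\pm(x)\|^2\dd x$. Their masses are $\bar p_3$ and $\bar p_2$. Add the complex conjugate terms and divide by $2\pi\lambda^2t$. This gives
\begin{equation}\label{defect}
J(1)\big(\bar p_2-\e^{-\beta}\bar p_1\big)=j_+\int|x|^\gamma\dd\mu_+-j_-\int|x|^\gamma\dd\mu_-+o(|\eta|^\gamma).
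\end{equation}

\emph{Step 2: the measures concentrate at $\pm\eta/2$.} Fix $\vartheta>0$ and put $h=\vartheta/|\eta|$. Let $B$ be the matrix from which $Y_\pm$ is built. By \eqref{slow2} and \eqref{floquet},
\[
Y_\pm(r+h)=(U^-_{r,0})^*\,\e^{i\eta h\Hp/2}B\,\e^{-i\eta h\Hp/2}\,\psi(r)+o(1)
\]
in mean square over $r\in[0,t]$. As a function of $h$, the conjugated matrix is a combination of $\e^{\pm i\eta h/2}$. Hence
\[
Y_\pm(r+2h)-2\cos(\vartheta/2)Y_\pm(r+h)+Y_\pm(r)=o(1)
\]
in mean square. In the variable $y=x/|\eta|$, this says that
\[
\int|\cos(\vartheta y)-\cos(\vartheta/2)|^2\dd\mu_\pm=o(1).
\]
By \eqref{sobolev}, $\int|y|^\sigma\dd\mu_\pm\le C$. So the rescaled measures are tight and $|y|^\gamma$ is uniformly integrable. As $\vartheta$ is arbitrary, every limit point is supported on $|y|=1/2$. The right--hand side of \eqref{defect} is therefore
\[
j_+|\eta/2|^\gamma\big(\bar p_3-\e^{-2\beta}\bar p_2+o(1)\big).
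\]

\emph{Step 3: conclusion.} By Theorem \ref{thm:qs}, $\bar p_j=(\rho_\infty)_{jj}+o(1)$. Since $[\Hp,\tilde\rho_\infty]=O(\lambda^2/\eta)$, the levels $1$ and $3$ are equally populated in the limit. Consequently,
\[
\bar p_3-\e^{-2\beta}\bar p_2=\frac{1-\e^{-3\beta}}{2+\e^{-\beta}}+o(1).
\]
By \eqref{defect}, $\bar p_2-\e^{-\beta}\bar p_1\ge c|\eta|^\gamma$. The same combination vanishes for $\rho_\infty$. Since $\delta\le2|\eta|$, the theorem follows. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:block}}\label{sec:block}

\emph{Step 1: the spaces $\cK_x$.} Put $\tau=|\lambda|^{-2/(1+\gamma)}\le T$, and split the kernel as $\cC=\cC_1+\cC_2$ with $\cC_1=\chi(\cdot/\tau)\cC$. The entries of $\hat\cC$ are linear combinations of the entries of $\Gamma(\pm x)$ and their conjugates. So $\hat\cC_1$ and $\hat\cC_2$ are bounded in $L^2$ and in H\"older norm, uniformly in $\tau$. By \eqref{tail}, $\|\hat\cC_2\|_\infty\le C\tau^{-\gamma}$.

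For $i=1,2$ and $k\in\mathbb Z$, let $\mathsf m_{i,k}$ be the maximum of $\|\hat\cC_i\|$ on $[k,k+1]$. H\"older continuity gives
\[
\int_{k-1}^{k+2}\|\hat\cC_i\|^2\ge c\,\mathsf m_{i,k}^{p_0},\qquad p_0:=2+1/\gamma .
\]
Hence $\sum_k\mathsf m_{i,k}^{p_0}\le C$. Define
\[
\mu_i(x)=2\sum_k\mathsf m_{i,k}\Big(\frac{\sin((x-k)/2)}{(x-k)/2}\Big)^2,\qquad N_i(v)^2=\frac1{2\pi}\int\mu_i|\hat v|^2\dd x .
\]
Then $\mu_i\ge\|\hat\cC_i\|$, so $|\cC_i(v,v')|\le N_i(v)N_i(v')$. The Fourier transform of $\mu_i$ is supported in $[-1,1]$. Hence functions whose supports are at distance greater than $1$ are orthogonal for $N_i$.

Let $B_x$ be the set of points of $I_x$ within distance $\tau$ of an endpoint. For $v$ supported in $I_x$, put
\[
\|v\|_x^2=2N_1(\mathbf 1_{B_x}v)^2+3N_2(v)^2 .
\]
The off--diagonal part of $\cC_1$ couples only $B_x$ and $B_{x\pm1}$, which accounts for the factor $2$. For $\cC_2$, separating even and odd blocks gives $N_2(\sum_xv_x)^2\le2\sum_xN_2(v_x)^2$. Subtracting the diagonal blocks then leads to the factor $3$. The Cauchy--Schwarz inequality yields (a).

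Let $p>p_0$, and define $q<2$ by $1/q=1/2+1/(2p)$. We have $\|\mu_1\|_p\le C$ and $\|\mu_2\|_p\le C\tau^{-\gamma(1-p_0/p)}$. The H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{Lq}
\|v\|_x\le C\|wv\|_q,\qquad w:=\tau^{-\gamma(1-p_0/p)/2}+\mathbf 1_{B_x}.
\end{equation}
Since $J\in L^p$ and fermionic fields are bounded by the norms of their test functions, the same inequalities give
\begin{equation}\label{Lq2}
\Big\|\int v(r)\Phi_\ell(r)\dd r\Big\|\le C\|v\|_q .
\end{equation}

\emph{Step 2: decomposition of simplices.} This is the bisection argument of Christ and Kiselev \cite{CK}. Let $\nu$ be a measure with positive density on an interval $I$, and bisect $I$ repeatedly into halves of equal measure. Given $s_1<\dots<s_k$ in $I$, let $\Delta_j$ be the largest interval of the bisection that contains $s_j$ and none of the other points. The boxes $\Delta_1\times\dots\times\Delta_k$ so obtained partition the simplex. Put
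\[
\mathsf a_k=\sum_{\text{boxes}}\ \prod_{j=1}^k\big(\nu(\Delta_j)/\nu(I)\big)^{1/q}.
\]
Then $\mathsf a_0=\mathsf a_1=1$, and the first bisection gives $\mathsf a_k=2^{-k/q}\sum_{j=0}^k\mathsf a_j\mathsf a_{k-j}$ for $k\ge2$. The sums truncated at a finite depth satisfy the corresponding inequality. Since $2^{1-2/q}<1$, it follows that
\[
\mathsf a_k\le(1-2^{1-2/q})^{-1}\sum_{j=1}^{k-1}\mathsf a_j\mathsf a_{k-j}.
\]
Comparison with the Catalan numbers gives $\mathsf a_k\le C^k$.

\emph{Step 3: the bound.} Put
\[
z_0=\Big(T^{-1}\int_{I_x}w^q\Big)^{-1/q},\qquad\dd\nu=|\lambda|^q(1+z_0w)^q\dd r .
\]
Then $\nu(I_x)\le CL|\lambda|^{q-2}$. We work in the projective tensor product of $\mathcal B(\mathfrak X)$ and $\mathfrak G(\cK_x)$, which is a Banach algebra whose norm is additive over degrees. Expand $\mathfrak q_\alpha(r)$ in a fixed basis. Its coefficients are bounded by $C|\lambda|$. So \eqref{Lq} and \eqref{Lq2} give, for every interval $\Delta\subset I_x$,
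\[
\Big\|\int_\Delta\sum_\alpha\mathfrak q_\alpha(r)\big(\phi_\alpha(r)+z_0\theta_\alpha(r)\cP\big)\dd r\Big\|\le C\nu(\Delta)^{1/q}.
\]
The integral of a time--ordered product over a box is a product of such integrals. We \emph{define} the time--ordered exponential over a subinterval $I$ as the sum over $k$ and over boxes. By Step 2, at $z=z_0$ this sum converges absolutely and has norm at most $2$, provided $\nu(I)$ is below a fixed constant.

Divide $I_x$ into $M\le CL|\lambda|^{q-2}$ such subintervals. The exponential in \eqref{Tx} is the product of the corresponding $M$ factors. The part of degree $0$ of each factor is an isometry $\cW$. For $|z|\le z_0/M$, the rest of the factor has norm at most $2/M$. So the product has norm at most $(1+2/M)^M\le\e^2$.

It remains to compare $z_0/M$ with $R$. We have
\[
z_0^{-1}\le\tau^{-\gamma(1-p_0/p)/2}+(2\tau/T)^{1/q}.
\]
As $p\to\infty$, the exponent of $|\lambda|$ in both terms tends to $\gamma/(1+\gamma)$, while $q\to2$. Since $\gamma/(1+\gamma)>\gamma/2$, we can fix $p$ such that $z_0/M\ge R$ for small $\lambda$. Schwarz's lemma now gives (b).

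\emph{Step 4: the identity.} Expand $\langle\cW_{t,0}\rangle$ in its Dyson series, and decompose the simplices according to the subintervals and boxes above. Each box contributes Pfaffians of $\cC=\cC^{\mathrm{out}}+\cC^{\mathrm{in}}$, where $\cC^{\mathrm{in}}$ is the block--diagonal part. The Pfaffian of this sum is the signed sum, over subsets $S$ of the points, of $\operatorname{Pf}\cC^{\mathrm{out}}$ on $S$ times $\operatorname{Pf}\cC^{\mathrm{in}}$ on the complement.

The second factor is a product over blocks, in each of which an even number of points must remain. It is produced by the $\phi$'s in \eqref{Tx}. The first factor is produced by the $\theta$'s. The sign counts the pairs in which a point outside $S$ precedes a point of $S$, and it is produced by the operators $\cP$. All sums converge absolutely, so (c) follows. \qed

\subsection{Loss of memory under a first moment condition}\label{sec:I1}

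We complete the proof of Theorem \ref{thm:qs} under $(\mathrm I_1)$, without aperiodicity. The method is a one--dimensional version of the decoupling expansion of Glimm, Jaffe and Spencer \cite{GJS}. We use the operators $\mathfrak q_\alpha,\phi_\alpha,\cP,\cW$ of Section \ref{sec:rep}. By Lemma \ref{lem:mix} and Theorem \ref{thm:valid} (iii), we can fix $T=L\lambda^{-2}$ such that, for small $\delta$, $\cT^+_{t,t-T}$ has norm at most $1/2$ on traceless matrices.

Introduce the cuts $t_j=t-jT$, and let $s\in[t_n,t_{n-1})$. For parameters $\sigma_j\in[0,1]$, multiply $K(r-r')$ by the product of the $\sigma_j$ over all cuts between $r$ and $r'$. The result is again a positive kernel. So it is the covariance of Fock fields, and the corresponding $\cW$ is again an isometry. The reduced map $\cT(\sigma)$ factorizes at $t_j$ when $\sigma_j=0$.

Let $\nabla_j$ denote the difference between the values at $\sigma_j=1$ and $\sigma_j=0$. Expanding at the cuts one after another gives
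\begin{equation}\label{renewal}
\cT^+_{t,s}=\sum_{k=1}^{n-1}\mathcal R_k\,\cT^+_{t_k,s}+\mathcal R'_n ,
\end{equation}
where $\mathcal R_k=\nabla_1\cdots\nabla_{k-1}\cT_{t,t_k}(\sigma)$ and $\mathcal R_n'=\nabla_1\cdots\nabla_{n-1}\cT_{t,s}(\sigma)$. In particular, $\mathcal R_1=\cT^+_{t,t-T}$.

To bound the other terms, write $\nabla_1=\int_0^1\dd\sigma_1\,\partial_{\sigma_1}$. Differentiating the Pfaffians selects a pair of times $r'<t_1<r$. The pair has weight at most $C\|K(r-r')\|$, and its two fields are replaced by $\cP$, up to a sign. The weight is proportional to $\sigma_j$ for every other cut crossed by the pair. For those cuts, $\nabla_j$ reduces to evaluation at $\sigma_j=1$. Repeat this step at the first cut not yet crossed, until all cuts are crossed.

After $l$ steps, the unselected fields resum to isometries $\cW$ separated by $2l$ insertions $\mathfrak q_\alpha\cP$. This operator has norm at most $(C\lambda^2)^l$. Each selected pair crosses a cut determined by the previous pairs, and
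\[
\iint_{r'<t_j<r}\|K(r-r')\|\,\dd r\,\dd r'=\int_0^\infty v\|K(v)\|\,\dd v<\infty .
\]
The last pair determines $k$. Hence $\|\mathcal R_k\|,\|\mathcal R'_k\|\le\mathsf r_k$ for $k\ge2$, with numbers $\mathsf r_k$ that do not depend on $t$ or $s$ and satisfy
\[
\sum_{k\ge2}\mathsf r_k\le\sum_{l\ge1}(C\lambda^2)^l\le C\lambda^2 .
\]

Let $\mathsf o(v)$ be the supremum, over $t$, of the distance at time $t$ between two states started before $t-v$. This function is bounded and non--increasing. By \eqref{renewal} and dominated convergence,
\[
\mathsf o(\infty)\le\big(\tfrac12+C\lambda^2\big)\,\mathsf o(\infty).
\]
So $\mathsf o(\infty)=0$ for small $\lambda$, which is the required loss of memory. \qed

\begin{thebibliography}{99}
\bibitem{ASF} W. K. Abou-Salem, J. Fr\"ohlich, Cyclic thermodynamic processes and entropy production, \emph{J. Stat. Phys.} 126 (2007).
\bibitem{AN} J. Agerskov, F. Nathan, Markovian quantum master equations are exponentially accurate in the weak coupling regime, arXiv:2603.04504.
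\bibitem{Asano} T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, \emph{J. Phys. Soc. Japan} 29 (1970).
\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, Return to equilibrium, \emph{J. Math. Phys.} 41 (2000).
\bibitem{BP} J.-B. Bru, W. de Siqueira Pedra, Characterization of the quasi-stationary state of an impurity driven by monochromatic light II -- Microscopic foundations, arXiv:1608.06900.
\bibitem{BPW} J.-B. Bru, W. de Siqueira Pedra, M. Westrich, Characterization of the quasi-stationary state of an impurity driven by monochromatic light I -- The effective theory, arXiv:1201.5797.
\bibitem{BFGY} D. Burgarth, P. Facchi, G. Gramegna, K. Yuasa, Rotating-wave and secular approximations for open quantum systems, arXiv:2603.26606.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001).
\bibitem{Davies} E. B. Davies, Markovian master equations, \emph{Commun. Math. Phys.} 39 (1974).
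\bibitem{DK} W. De Roeck, A. Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, \emph{Commun. Math. Phys.} 305 (2011), arXiv:1005.1080.
\bibitem{Dineen} S. Dineen, \emph{Complex Analysis on Infinite Dimensional Spaces}, Springer, 1999.
\bibitem{GJS} J. Glimm, A. Jaffe, T. Spencer, The Wightman axioms and particle structure in the $P(\varphi)_2$ quantum field model, \emph{Ann. of Math.} 100 (1974).
\bibitem{IM} T. Ikeuchi, T. Mori, Time-uniform error bound for temporal coarse graining in Markovian open quantum systems, arXiv:2604.21366.
\bibitem{JP} V. Jak\v si\'c, C.-A. Pillet, On a model for quantum friction III. Ergodic properties of the spin-boson system, \emph{Commun. Math. Phys.} 178 (1996).
\bibitem{M1} M. Merkli, Quantum Markovian master equations: resonance theory shows validity for all time scales, \emph{Ann. Phys.} 412 (2020), arXiv:1908.01984.
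\bibitem{M2} M. Merkli, Dynamics of open quantum systems II, Markovian approximation, \emph{Quantum} 6 (2022), arXiv:2105.00023.
\bibitem{NR} F. Nathan, M. S. Rudner, Universal Lindblad equation for open quantum systems, \emph{Phys. Rev. B} 102 (2020).
\bibitem{PC} J.-H. Pei, J.-F. Chen, A nonsecular quantum master equation with detailed balance and second-order error bound, arXiv:2611.24911.
\bibitem{Pel} A. Pe\l czy\'nski, A property of multilinear operations, \emph{Studia Math.} 16 (1957).
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, Lee-Yang theorem for fermions, arXiv:2609.23942.
\bibitem{Ruelle} D. Ruelle, Extension of the Lee-Yang circle theorem, \emph{Phys. Rev. Lett.} 26 (1971).
\bibitem{Spohn} H. Spohn, An algebraic condition for the approach to equilibrium of an open $N$-level system, \emph{Lett. Math. Phys.} 2 (1977).
\bibitem{WMT} L. H. Wolff, D. Malz, R. Trivedi, Contractivity of time-dependent driven-dissipative systems, arXiv:2602.16067.
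\end{thebibliography}

\end{document}
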